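# Two decision problems at ε₀: the closed GLP-algebra and fundamental sequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the free GLP-algebra on no generators has a decidable elementary theory. This solves a problem of Beklemishev and Visser. We extend the result to transfinite sequences of modalities. We also prove that ε₀ with its order and standard fundamental sequences has an undecidable elementary theory, although every proper initial segment has a decidable monadic theory.

## 1. Introduction

For a linear order $\Lambda$, the provability logic $\mathrm{GLP}_\Lambda$ is the normal modal logic with modalities $[\lambda]$, $\lambda\in\Lambda$, and axioms
$$[\lambda]([\lambda]\varphi\to\varphi)\to[\lambda]\varphi,\qquad [\lambda]\varphi\to[\mu]\varphi,\qquad \langle\lambda\rangle\varphi\to[\mu]\langle\lambda\rangle\varphi\qquad(\lambda<\mu).$$
Let $\mathcal A_\Lambda$ be the Lindenbaum algebra of its variable-free formulas, with the Boolean operations and the operators $\langle\lambda\rangle$. This is the free $\mathrm{GLP}_\Lambda$-algebra on no generators.

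The main case is $\mathcal A_\omega$. It is the algebra of sentences built from $\top$ by connectives and the $n$-consistency operators, modulo provability in Peano arithmetic [Ig]. Its elements $\langle n_1\rangle\cdots\langle n_k\rangle\top$, called *words*, form Beklemishev's notation system for $\varepsilon_0$ [Be].

### Previous results

Artemov and Beklemishev [AB] proved that $\mathrm{Th}(\mathcal A_1)$ is decidable but not elementary recursive. Beklemishev and Visser [BV, Problem 33] asked whether $\mathrm{Th}(\mathcal A_\omega)$ is decidable.

Pakhomov showed that the words have an undecidable theory, both as a semilattice [P1] and as an ordinal notation system [P2]. He then proved that $\mathrm{Th}(\mathcal A_N)$ is decidable for each finite $N$ [P3]. To my knowledge this is the best previous result on the problem.

The positive results of [P2] rest on a theorem about Cantor's notation system. For a limit ordinal below $\varepsilon_0$ in Cantor normal form, put
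$$(\sigma+\omega^{\gamma+1})[n]=\sigma+\omega^\gamma(n+1),\qquad (\sigma+\omega^{\lambda})[n]=\sigma+\omega^{\lambda[n]}\quad(\lambda\text{ a limit}).$$
Let $\mathrm{FS}(\beta,\alpha)$ mean that $\beta=\alpha[n]$ for some $n$. Braud [Br] proved that $(\alpha,<,\mathrm{FS})$ has a decidable monadic second-order theory for every $\alpha<\varepsilon_0$, by placing it in the pushdown hierarchy. He showed that the structure for $\varepsilon_0$ lies outside that hierarchy, which leaves its decidability unsettled.

### New results

**Theorem A.** *The elementary theory of $\mathcal A_\omega$ is decidable. The theories of the algebras $\mathcal A_N$, $N<\omega$, are decidable uniformly in $N$.*

**Theorem B.** *Let $\Lambda>0$ be an ordinal, let $L\subseteq\Lambda$ be finite, and let $k\ge1$. Let $F\subseteq\Lambda$ be a finite set containing every $\lambda+j<\Lambda$ with $\lambda\in L\cup\{0\}$ and $0\le j\le k+1$. Then the natural map $\mathcal A_F\to\mathcal A_\Lambda$ preserves the truth value of every prenex formula with at most $k$ quantifier blocks and modalities from $L$. Consequently:*

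1. *A sentence with $k$ blocks and modalities below $n\geq 1$ has the same truth value in $\mathcal A_\omega$ and in every $\mathcal A_N$ with $N\ge n+k+1$.*
2. *For every ordinal $\Lambda$, every reduct of $\mathcal A_\Lambda$ to finitely many modalities has a decidable theory.*
3. *If $\Lambda$ is presented as a computable well-order with computable successor, then $\mathrm{Th}(\mathcal A_\Lambda)$ is decidable.*

**Theorem C.** *The elementary theory of $(\varepsilon_0,<,\mathrm{FS})$ is $\Pi^0_2$-hard. This holds already with only the order and the two partial functions $\alpha\mapsto\alpha[0]$ and $\alpha\mapsto\alpha[1]$. Both the elementary and the monadic theory of $(\varepsilon_0,<,\mathrm{FS})$ have Turing degree $\mathbf 0''$.*

So the bound $\varepsilon_0$ in Braud's theorem is exact, even for first-order logic. Theorem A and [P1] also show that the set of words is not definable in $\mathcal A_\omega$.

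For Theorem A we code a tuple of elements by a single finite labelled tree. The underlying decomposition into intervals is related to Pakhomov's linear products [P3]. A witness for a quantifier may need a finer tree than the parameters do. The key point is that a finite automaton can account for all refinements at once, whatever the height of the tree.

Throughout, $\omega_0=1$ and $\omega_{n+1}=\omega^{\omega_n}$. The root of a tree has depth $0$, and a leaf has height $0$. Section 6, which proves Theorem C, is independent of Sections 2–5.

## 2. Coding the algebra by trees

### Ignatiev's frame

Put $\ell(0)=0$ and $\ell(\sigma+\omega^\eta)=\eta$. Let $I$ be the set of sequences $x=(x_0,x_1,\dots)$ of ordinals below $\varepsilon_0$ with $x_{i+1}\le\ell(x_i)$ for all $i$. A point is *exact* if equality always holds. Write $y\prec_n x$ if $y_i=x_i$ for $i<n$ and $y_n<x_n$. For $X\subseteq I$ put
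$$\langle n\rangle X=\{x:\ y\prec_n x\text{ for some }y\in X\}.$$

**Ignatiev's theorem** ([Ig]; see also [BJV, FJ]). *A variable-free formula is provable in $\mathrm{GLP}_\omega$ if and only if it holds at every point of $I$.*

We therefore regard $\mathcal A_\omega$ as an algebra of subsets of $I$. For $\alpha\le\varepsilon_0$ let $I(\alpha)=\{x\in I:x_0\le\alpha\}$, so that $I(\varepsilon_0)=I$. This set is downward closed under every $\prec_n$. Restriction to $I(\alpha)$ is thus a homomorphism of $\mathcal A_\omega$ onto an algebra $\mathcal B_\alpha$, and $\mathcal B_{\varepsilon_0}=\mathcal A_\omega$.

The *shift* of $x$ is $x'=(x_1,x_2,\dots)$. The least $\xi>\sigma$ with $\ell(\xi)\ge\eta$ is $\sigma+\omega^\eta$. Hence, for $\sigma<\varepsilon_0$ and $\eta\le\varepsilon_0$,
$$\{x':\sigma<x_0\le\sigma+\omega^\eta\}=I(\eta),\qquad \{x':\sigma<x_0<\sigma+\omega^\eta\}=\{y\in I:y_0<\eta\}.\tag{1}$$

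The next lemma is standard.

**Lemma 1.** *$\mathcal A_\omega$ is the Boolean algebra generated by the sets $D_{n,\beta}=\{x:x_n>\beta\}$, for $n<\omega$ and $\beta<\varepsilon_0$.*

*Proof.* Call that Boolean algebra $\mathcal D$. The map $X\mapsto X^+=\{x:x'\in X\}$ preserves the Boolean operations, and $(\langle n\rangle X)^+=\langle n+1\rangle X^+$.

If $X\ne\emptyset$, then $\langle0\rangle X=D_{0,\mu}$, where $\mu=\min\{x_0:x\in X\}$. Each $X\in\mathcal D$ is a finite union of sets $J_i\cap X_i^+$, with $X_i\in\mathcal D$ and $J_i$ a Boolean combination of sets $D_{0,\beta}$. Then $\langle n+1\rangle X=\bigcup_i J_i\cap(\langle n\rangle X_i)^+$. By induction on $n$, $\mathcal D$ is closed under $\langle n\rangle$. So $\mathcal A_\omega\subseteq\mathcal D$.

Conversely, $\mathcal A_\omega$ is closed under $X\mapsto X^+$. Put $W_0=I$. For $\beta=\sigma+\omega^\eta$ with $\sigma,\eta<\beta$, put $W_\beta=\langle0\rangle W_\sigma\cap W_\eta^+$. By induction, the least first coordinate in $W_\beta$ is $\beta$. So $D_{0,\beta}=\langle 0\rangle W_\beta\in\mathcal A_\omega$, and $D_{n+1,\beta}=D_{n,\beta}^+$. ∎

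### Trees and cells

In Sections 2–5, a *tree* is a finite ordered rooted tree with labels in $\{0,1\}^r$, for some $r\ge0$. Its last node in preorder may carry a mark $\infty$. If that node is unmarked, we call it *final*. A marked tree has no final node.

Thus a tree is either a marked leaf $a^\infty$, or has the form $t=a(t_1\dots t_k)$ with $k\ge0$, where only $t_k$ may be marked. Define its *value* by
$$o(a^\infty)=\varepsilon_0,\qquad o(a(t_1\dots t_k))=\sigma_k,\quad\text{where }\sigma_i=\omega^{o(t_1)}+\dots+\omega^{o(t_i)}.$$
The sum need not be in normal form. A tree has value $\varepsilon_0$ exactly when it is marked.

We partition $I(o(t))$ into *cells*, one for each node. The only cell of $a^\infty$ is $I$. For $t=a(t_1\dots t_k)$, the cell of the root is $\{(0,0,\dots)\}$. The *$i$-th block* is $\{x:\sigma_{i-1}<x_0\le\sigma_i\}$. If a node has cell $C$ in $t_i$, its cell in $t$ is the intersection of $C^+$ with the $i$-th block.

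Induction on $t$, using (1) and Lemma 1, gives the following facts.

* Every cell belongs to $\mathcal B_{o(t)}$ and contains an exact point. In particular, it is nonempty.
* The cell of a final node consists of the exact point with $x_0=o(t)$. Every other cell contains a point with $x_0<o(t)$.

The tree $t$ *codes* the tuple $(X_1,\dots,X_r)$ in $\mathcal B_{o(t)}$, where $X_j$ is the union of the cells whose label has $j$-th bit $1$. We say that those nodes are *in* $X_j$. We write $t\models\varphi$ for $\mathcal B_{o(t)}\models\varphi(X_1,\dots,X_r)$.

**Lemma 2.** *A marked leaf satisfies $Y=\langle n\rangle X$ if and only if it is in neither $X$ nor $Y$. For $t=a(t_1\dots t_k)$ the following hold.*

*(a) $t\models Y=\langle n+1\rangle X$ if and only if the root is not in $Y$ and every $t_i\models Y=\langle n\rangle X$.*

*(b) $t\models Y=\langle0\rangle X$ if and only if the root is not in $Y$ and, for each $i$:*

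* *if the root or some node of $t_1,\dots,t_{i-1}$ is in $X$, then every node of $t_i$ is in $Y$;*
* *otherwise, no node of $t_i$ is in $Y$, and no node of $t_i$ except possibly its final node is in $X$.*

*Proof.* The first claim holds because $\langle n\rangle I$ is neither $\emptyset$ nor $I$.

The zero sequence lies in no set $\langle n\rangle X$. Part (a) now follows from (1) and the identity $(\langle n\rangle X)^+=\langle n+1\rangle X^+$.

For (b), consider the $i$-th block. If $X$ has a point with $x_0\le\sigma_{i-1}$, the whole block lies in $\langle0\rangle X$. Suppose $X$ has no such point.

If a non-final node of $t_i$ is in $X$, then by (1) the least first coordinate $\mu$ in $X$ satisfies $\sigma_{i-1}<\mu<\sigma_i$. The points $(\mu,0,\dots)$ and $(\mu+1,0,\dots)$ lie in the same cell, but only the second is in $\langle0\rangle X$. So the equation fails.

If no non-final node of $t_i$ is in $X$, then by (1) $X$ has no point with $x_0<\sigma_i$. The block is then disjoint from $\langle0\rangle X$. ∎

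### Refinement

We define sets of trees $R(t)$ and $P(t)$. They represent refinements of $t$ and of its proper initial parts.

Let $R(a^\infty)$ consist of all marked trees with every label equal to $a$. Let $P(a^\infty)$ consist of all such unmarked trees. For $t=a(t_1\dots t_k)$, using regular-expression notation for lists of children, put
$$\begin{aligned}
R(t)&=a\big(P(t_1)^*R(t_1)\cdots P(t_k)^*R(t_k)\big),\\
P(t)&=\bigcup_{i=1}^k a\big(P(t_1)^*R(t_1)\cdots P(t_{i-1})^*R(t_{i-1})\,P(t_i)^*\big).
\end{aligned}\tag{2}$$
In particular $t\in R(t)$. For an unmarked leaf, $R(a)=\{a\}$ and $P(a)=\emptyset$.

**Lemma 3.** *(a) If $s\in R(t)$ then $o(s)=o(t)$, and if $s\in P(t)$ then $o(s)<o(t)$. In both cases $s$ codes the restriction to $I(o(s))$ of the tuple coded by $t$.*

*(b) Given finitely many elements of $\mathcal B_{o(t)}$, there is $s\in R(t)$ in which each of them is a union of cells.*

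*Proof.* (a) Use induction on $t$. Marked leaves are immediate. A list of children from $P(t_i)^*$ contributes a sum smaller than $\omega^{o(t_i)}$. If it is followed by a member of $R(t_i)$, the total is exactly $\omega^{o(t_i)}$. This proves the claims about values. It also shows that the blocks of these children lie in the $i$-th block of $t$. There, by induction, both trees give a point $x$ the label that $t_i$ gives $x'$.

(b) Fix a finite set $K\subseteq\varepsilon_0$. Call $s$ *$m$-fine* if $D_{n,\delta}\cap I(o(s))$ is a union of cells for all $n<m$ and $\delta\in K$. By Lemma 1 and (a), it suffices to prove the following for all $t$ and $m$:

> $S(t,m)$: for every $\beta\le o(t)$ there is an $m$-fine $s\in R(t)\cup P(t)$ of value $\beta$.

Let $t=a(t_1\dots t_k)$, and assume $S(t_i,m)$ for all $i$. We prove $S(t,m+1)$.

Cut the interval $(0,\beta]$ at the $\sigma_i$ and at the points of $K$. Using the Cantor normal form of its length, cut each piece further into intervals $(\gamma,\gamma+\omega^\eta]$. A piece ending at $\varepsilon_0$ has length $\omega^{\varepsilon_0}$.

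Each resulting interval lies in some $(\sigma_{i-1},\sigma_i]$. It has $\eta\le o(t_i)$, with equality exactly when it ends at $\sigma_i$. Choose for it an $m$-fine tree of value $\eta$ in $R(t_i)\cup P(t_i)$. Make these trees, in order, the children of a root labelled $a$.

By (a) and (2), the result $s$ lies in $R(t)\cup P(t)$ and has value $\beta$. The cuts at $K$ make each $D_{0,\delta}$ a union of cells. Fineness of the children does the same for $D_{n,\delta}$ with $1\le n\le m$. This proves $S(t,m+1)$.

Now $S(a^\infty,0)$ holds because every $\beta\le\varepsilon_0$ is the value of a tree. Applying the step above to $a(a^\infty)$ shows that $S(a^\infty,m)$ implies $S(a^\infty,m+1)$. So $S(a^\infty,m)$ holds for all $m$. Induction on $t$ finishes the proof. ∎

Fix a tuple of new variables $\bar Y$. A *lift* of a tree is obtained by appending to every label one arbitrary bit for each of these variables. Let $\tilde R(t)$ and $\tilde P(t)$ be the sets of lifts of members of $R(t)$ and $P(t)$. Lemma 3 gives
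$$t\models\exists\bar Y\varphi\iff s\models\varphi\text{ for some }s\in\tilde R(t).\tag{3}$$

## 3. Proof of Theorem A

We use the standard theory of regular languages of finite unranked trees [C+, Chapter 8]. These languages are effectively closed under Boolean operations and relabellings, and their emptiness is decidable. We treat the mark as part of a label. The correctly marked trees form a regular language.

A deterministic automaton can be given by a finite state set $Q$, a finite monoid $M$, maps $h:Q\to M$ and $\delta_a:M\to Q$, a state for each marked leaf, and a set of accepting states. It evaluates trees by
$$q(a(t_1\dots t_k))=\delta_a\big(h(q(t_1))\cdots h(q(t_k))\big).$$

**Lemma 4.** *If $\mathcal L$ is regular, then $\{t:R(t)\cap\mathcal L\ne\emptyset\}$ is effectively regular.*

*Proof.* Take an automaton for $\mathcal L$ as above. Put $\rho(t)=q[R(t)]$ and $\pi(t)=q[P(t)]$. It suffices to compute this pair of subsets of $Q$ by a tree automaton.

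For marked leaves, $R$ and $P$ are regular, so the pair can be found by emptiness tests.

For $t=a(t_1\dots t_k)$, let $M_i$ be the submonoid generated by $h[\pi(t_i)]$. Define subsets of $M$ by
$$U_0=\{1\},\quad V_0=\emptyset,\qquad U_i=U_{i-1}\,M_i\,h[\rho(t_i)],\quad V_i=V_{i-1}\cup U_{i-1}M_i .$$
By (2), $\rho(t)=\delta_a[U_k]$ and $\pi(t)=\delta_a[V_k]$. The pair $(U_k,V_k)$ is computed by a finite word automaton reading the pairs $(\rho(t_i),\pi(t_i))$ from left to right. This gives the required tree automaton. ∎

**Proposition 5.** *For every first-order formula $\varphi$, the set $\{t:t\models\varphi\}$ is effectively regular.*

*Proof.* By naming subterms, we may assume that each atomic formula is a Boolean equation or has the form $Y=\langle n\rangle X$ with $X,Y$ variables.

Since cells are nonempty, a Boolean equation holds exactly when every label satisfies it. For each $n$, the conditions in Lemma 2 can be checked by a finite tree automaton. Connectives correspond to Boolean operations on languages. By (3), an existential quantifier corresponds to erasing a bit and then applying Lemma 4. ∎

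To decide a sentence in $\mathcal A_\omega$, run its automaton on the marked leaf.

Now let $N$ be finite. The $\mathrm{GLP}_N$-algebras may be identified with the $\mathrm{GLP}_\omega$-algebras in which $\langle n\rangle$ is constantly $\bot$ for $n\ge N$. So $\mathcal A_N$ is the quotient of $\mathcal A_\omega$ by the relation $\langle N\rangle\top=\bot$.

Congruences correspond to Boolean ideals closed under all $\langle n\rangle$. Since $\langle n\rangle X\le\langle0\rangle X$ and $\langle0\rangle\langle0\rangle X\le\langle0\rangle X$ in $\mathcal A_\omega$, the relevant ideal is the principal ideal of
$$Z_N=\langle N\rangle\top\vee\langle0\rangle\langle N\rangle\top=\{\tau_N\}\cup D_{0,\omega_N},\qquad \tau_N=(\omega_N,\dots,\omega_0,0,\dots).\tag{4}$$
This congruence is definable, uniformly in $N$. Theorem A follows. ∎

The case $N=1$ and [AB] show that $\mathrm{Th}(\mathcal A_\omega)$ is not elementary recursive.

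## 4. Proof of Theorem B

We show that a formula cannot detect a new modality inserted far enough above the preceding modality that it mentions. All trees in this section are unmarked.

By (4), $\mathcal A_N$ is $\mathcal B_{\omega_N}$ modulo the congruence $X\approx Y$, meaning that $X$ and $Y$ agree outside $\tau_N$. In a tree of value $\omega_N$, the final cell is $\{\tau_N\}$. So $X\approx Y$ says that $X$ and $Y$ agree on all non-final nodes. We use this as the meaning of $\approx$ in every tree.

Induction on $N$ shows that $o(t)<\omega_N$ if and only if $t$ has height at most $N$. It also shows that
$$o(t)=\omega_N\iff\text{the final node has depth }N+1\text{ and all other nodes have depth}\le N.\tag{5}$$

### A back-and-forth system

Associate with each tree strings whose letters are themselves trees:
$$w_0(t)=[t],\qquad w_{c+1}(a(t_1\dots t_k))=[a]\,w_c(t_1)\cdots w_c(t_k).$$
Thus $w_c(t)$ lists in preorder the nodes of depth less than $c$, as one-node trees, and the whole subtrees at depth $c$.

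The *profile* of a nonempty string $u_1\dots u_q$ consists of $u_q$ and the list of distinct letters of $u_1\dots u_{q-1}$ in order of first occurrence. The profile of a concatenation is determined by the profiles of its factors.

For $0\le d<m$ define relations $\sim^m_d$ as follows.

* $s\sim^m_0t$ if $w_m(s)$ and $w_{m+1}(t)$ have the same profile.
* $s\sim^{m+1}_{d+1}t$ if $s=a(s_1\dots s_k)$, $t=a(t_1\dots t_k)$, and $s_i\sim^m_dt_i$ for all $i$.

By the remark on concatenation, $\sim^m_{d+1}$ implies $\sim^m_d$.

**Lemma 6.** *Suppose $s\sim^m_{d+1}t$. For each $\tilde s\in\tilde R(s)$ there is $\tilde t\in\tilde R(t)$ with $\tilde s\sim^m_d\tilde t$, and for each such $\tilde t$ there is such an $\tilde s$. The same holds with $P$ in place of $R$.*

*Proof.* We need two facts about a tree $u$ with $w_c(u)=u_1\dots u_q$. Below, $\kappa$ stands for $R$ or $P$.

**(i)** Let $\tilde u\in\tilde R(u)\cup\tilde P(u)$. Each position of $w_c(\tilde u)$ can be given a type $(j,\kappa)$ so that:

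* a letter of type $(j,\kappa)$ belongs to $\tilde\kappa(u_j)$;
* it is preceded by letters of type $(j',R)$ for all $j'<j$;
* the type $(q,R)$ occurs exactly at the last position if $\tilde u\in\tilde R(u)$, and nowhere if $\tilde u\in\tilde P(u)$.

This follows by induction on $c$, the case $c=0$ being trivial. For $c>0$, give the root the type $(1,R)$ and use the types supplied by the children. By (2), a child derived from the $i$-th child of $u$ is preceded by lifted refinements of all earlier children. Their strings supply the required earlier types.

**(ii)** Suppose $v_i\in\tilde R(u_i)$ for $i<j$, and $v_j\in\tilde\kappa(u_j)$. Then there is a tree $\tilde u$ with $w_c(\tilde u)=v_1\dots v_j$. It belongs to $\tilde R(u)$ if $(j,\kappa)=(q,R)$, and to $\tilde P(u)$ otherwise.

To obtain $\tilde u$, delete from $u$ everything after its $j$-th letter and substitute the $v_i$ for the $u_i$. The membership claim follows from (2) by induction on $c$.

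We now prove the lemma by induction on $d$, for $R$ and $P$ together. Write $s=a(s_1\dots s_k)$ and $t=a(t_1\dots t_k)$. The children of $\tilde s$ form consecutive groups. The $i$-th group lies in $\tilde P(s_i)^*\tilde R(s_i)$ or in $\tilde P(s_i)^*$. We keep the root of $\tilde s$ and replace each group by a group of the same kind for $t_i$.

If $d>0$, replace each child separately, using the induction hypothesis.

Let $d=0$ and fix $i$. The strings $w_{m-1}(s_i)=u_1\dots u_q$ and $w_m(t_i)=u'_1\dots u'_{q'}$ have the same profile. Concatenate the strings $w_{m-1}$ of the children in the $i$-th group, obtaining $z_1\dots z_l$. Assign types by (i).

Consider $z_e$, of type $(j,\kappa)$. If $j=q$, put $j'=q'$. Otherwise let $j'<q'$ be the first position with $u'_{j'}=u_j$. Since the profiles agree, every letter among $u'_1,\dots,u'_{j'-1}$ occurs among $u_1,\dots,u_{j-1}$. By (i), each of them has a lifted refinement among $z_1,\dots,z_{e-1}$.

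So (ii) gives a tree $y_e$ such that $w_m(y_e)$ consists of some letters from $\{z_1,\dots,z_{e-1}\}$ followed by $z_e$. This tree lies in $\tilde R(t_i)$ if $z_e$ has type $(q,R)$, and in $\tilde P(t_i)$ otherwise. Hence $y_1\dots y_l$ is a group of the required kind.

Let $\tilde t$ be the result of replacing all groups in this way. Then $w_{m+1}(\tilde t)$ arises from $w_m(\tilde s)$ by inserting letters that have already occurred, never at the end. The profile is unchanged, so $\tilde s\sim^m_0\tilde t$.

The other direction is the same, since (i) and (ii) hold for every $c$. ∎

Given $m$, put $\iota(n)=n$ for $n<m$ and $\iota(n)=n+1$ for $n\ge m$.

**Lemma 7.** *Suppose $s\sim^m_dt$. Then $s$ and $t$ agree on Boolean equations and on formulas $X\approx Y$. If $n<d$ or $n\ge m$, then*
$$s\models Y=\langle n\rangle X\iff t\models Y=\langle\iota(n)\rangle X.\tag{6}$$

*Proof.* The profile of $w_c(u)$ determines the set of all labels of $u$ and the set of labels of its non-final nodes. Since $s\sim_0^m t$, the first claim follows.

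By Lemma 2, the truth of $Y=\langle n\rangle X$ depends only on the tree down to depth $n+1$ and on these two label sets for each subtree at that depth. If $n<d$, these data agree because $s\sim^m_{n+1}t$.

If $n\ge m$, Lemma 2 shows that the left side of (6) holds exactly when every letter of $w_m(s)$ satisfies $Y=\langle n-m\rangle X$. The right side says the same about $w_{m+1}(t)$. The two strings have the same set of letters. ∎

### Inserting a modality

Renaming modalities by $\iota$ gives a homomorphism $\iota:\mathcal A_N\to\mathcal A_{N+1}$ and a translation $\varphi\mapsto\varphi^\iota$ of formulas.

**Proposition 8.** *Let $k\ge1$ and $k+1\le m\le N$. Let $\varphi$ be a prenex formula of $\mathcal A_N$ with at most $k$ quantifier blocks, containing no $\langle n\rangle$ with $m-k-1\le n<m$. Then, for all $\bar a$,*
$$\mathcal A_N\models\varphi(\bar a)\iff\mathcal A_{N+1}\models\varphi^\iota(\iota\bar a).$$

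*Proof.* Replace equality by $\approx$ and work in $\mathcal B_{\omega_N}$ and $\mathcal B_{\omega_{N+1}}$. Name the subterms of $\varphi$ by new variables in the innermost block. Their defining equations are added as conjuncts if that block is existential, and as hypotheses if it is universal. There are still at most $k$ blocks, and all atomic formulas are of the kinds covered by Lemma 7 with $d=m-k-1$.

Choose closed terms for $\bar a$. By Lemma 3, some tree $s$ of value $\omega_N$ codes the values of all their subterms. Refine $s$ by inserting, immediately before each non-leaf node of depth $m$, a sibling leaf with the same label. This is allowed by (2).

Obtain $t$ from $s$ by replacing each subtree $u$ at depth $m$ that is not a leaf by $b(u)$, where $b$ is the root label of $u$. By (5), $o(t)=\omega_{N+1}$.

Compare $w_1$ of a subtree of $s$ at depth $m-1$ with $w_2$ of the corresponding subtree of $t$. The only change is that factors $[b][u]$ become $[b][b][u]$. Hence $s\sim^m_{m-1}t$.

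Lemma 7 gives (6) for all $n\ne m-1$. It also holds for $n=m-1$, by Lemma 2, because $u$ and $b(u)$ have the same set of labels and the same set of non-final labels. By induction on terms, $t$ codes the values of the renamed closed terms.

Now use (3) and Lemma 6 once for each quantifier block. Any choice of a tuple on one side can be answered on the other, lowering the index $d$ by one. After $k$ rounds the trees are related by $\sim^m_{m-k-1}$. By Lemma 7 they agree on the quantifier-free matrix. ∎

*Proof of Theorem B.* Let $G$ be finite with $F\subseteq G\subseteq\Lambda$, and let $\mu\in\Lambda\setminus G$. If $\lambda\in L\cup\{0\}$ and $\lambda<\mu$, then $\lambda+1,\dots,\lambda+k+1$ belong to $G$ and are below $\mu$. So the $k+1$ largest elements of $G$ below $\mu$ exist and lie outside $L$.

Proposition 8 therefore applies to $\mathcal A_G\to\mathcal A_{G\cup\{\mu\}}$. By composition, all maps $\mathcal A_G\to\mathcal A_{G'}$ with $F\subseteq G\subseteq G'$ finite preserve the truth values of the formulas in question.

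Terms and derivations use finitely many modalities, so $\mathcal A_\Lambda$ is the direct limit of these algebras. We show that each $\mathcal A_G\to\mathcal A_\Lambda$ preserves the same truth values, by induction on the number of blocks. An equation true in $\mathcal A_\Lambda$ is true in some $\mathcal A_{G'}$, hence in $\mathcal A_G$. Witnesses in $\mathcal A_\Lambda$ for an existential block come from some $\mathcal A_{G'}$. By induction the formula holds there, hence in $\mathcal A_G$. The converse implications are immediate, and universal blocks follow by negation.

Statement 1 is the case $\Lambda=\omega$, $F=N$.

For statements 2 and 3, Theorem A shows that it suffices to compute the size of the least admissible $F$ and the positions of the members of $L$ in it. For fixed $L$, these depend only on $k$ and on the distances between consecutive members of $L\cup\{0,\Lambda\}$, each recorded as a natural number or as infinite. This is a fixed finite amount of information, which proves statement 2. Under the hypothesis of statement 3, $F$ can be computed from $L$ and $k$. ∎

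## 5. Two limits of these results

**The dependence on $k$ in Theorem B is necessary.** Let $N\le\omega$, and put $\langle n\rangle X=\bot$ for $n\ge N$. We claim that in $\mathcal A_N$ the element $\langle n+1\rangle X$ is the largest $Y$ such that
$$Y\le\langle n\rangle\top\quad\text{and}\quad\forall Z\ \big(Y\wedge\langle n\rangle Z\le\langle n\rangle(X\wedge\langle n\rangle Z)\big).$$

The GLP axioms show that $\langle n+1\rangle X$ has this property. For maximality, regard $\mathcal A_N$ as an algebra of subsets of $I\setminus Z_N$, or of $I$ if $N=\omega$. Suppose $Y$ has the property, and let $x\in Y$ be exact. Then $x_n>0$.

Write $X$ as a Boolean combination of sets $D_{i,\beta}$. Choose $\delta<x_n$ so that the interval $(\delta,x_n)$ contains none of these $\beta$ and no $\xi$ with $\ell(\xi)\ge\ell(x_n)$. The proof of Lemma 1 provides $Z$ with $\langle n\rangle Z=D_{n,\delta}$. So there is $y\in X$ with $y\prec_nx$ and $y_n>\delta$. Changing $y_n$ to $x_n$ gives a point of $X$ that is $\prec_{n+1}x$.

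Thus $Y\setminus\langle n+1\rangle X$ contains no exact point. It is a union of cells, so it is empty. This proves the claim.

All modalities are therefore definable from $\langle0\rangle$, by formulas independent of $N$. For each finite $N$, the translation of $\langle N\rangle\top=\bot$ distinguishes $\mathcal A_N$ from $\mathcal A_\omega$ using only $\langle0\rangle$.

**Quantifying over modalities makes $\mathcal A_\omega$ undecidable.** We use the method of [P2]. Singletons of exact points are cells, hence atoms. For a permutation $\pi$ of $\{1,\dots,r\}$, let $p_i$ be the atom with first coordinate $\omega_{\pi(1)}+\dots+\omega_{\pi(i)}$. Then
$$i<j\iff p_j\le\langle0\rangle p_i,\qquad \pi(i)<\pi(j)\iff\exists n\,\big(p_j\le\langle n\rangle\top\ \wedge\ p_i\not\le\langle n\rangle\top\big).$$
With $p_1\vee\dots\vee p_r$ as a parameter, this uniformly interprets all finite sets with two linear orders. Their theory is hereditarily undecidable [La].

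## 6. Proof of Theorem C

Until the last subsection, *definable* means first-order definable in $\varepsilon_0$ from $<$, $x[0]$ and $x[1]$. These two functions are definable from $<$ and $\mathrm{FS}$.

We store a string in the innermost exponents of a tower. A definable descent shortens the string and the unbranched part of the tower at the same rate. This lets a formula look back exactly $d$ positions in the string, where $d$ is determined by the height of the tower.

### Ordinals as strings

The tree of an ordinal $\omega^{\alpha_1}+\dots+\omega^{\alpha_k}$ in Cantor normal form is a root whose children are the trees of $\alpha_1,\dots,\alpha_k$. In every subtree, the leftmost branch is a longest branch. The *height of a node* is the height of its subtree.

Identify an ordinal with the string listing the depths of its non-root nodes in preorder. For example, $\omega^2$ is $122$ and $\omega^\omega$ is $123$. Induction on normal forms gives the following facts.

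* These strings are closed under prefixes. The ordinal order is the lexicographic order, with proper prefixes smaller.
* An ordinal is a limit exactly when its last letter is at least $2$.
* Write a limit as $x=u\,b\,(j+1)$, where $b$ starts at the last occurrence of $j$. Then $x[n]=u\,b^{n+1}$.

Here $b$ describes the subtree at the parent of the last leaf, with that leaf removed. Call this tree $T(x)$ and its height $H(x)$. Any assertion about $H(x)$ includes that $x$ is a limit.

The following notions are definable.

1. **Deleting the last letter.** This function $p(x)$ is $x[0]$ for limits and the predecessor for successors. Put $p(0)=0$.

2. **The prefix relation.** We have $y\sqsubseteq x$ if and only if $y\le x$ and $p(z)\ge y$ for all $z\in(y,x]$. Indeed, if $y\sqsubseteq x$, every such $z$ properly extends $y$. If $y<x$ is not a prefix, the shortest prefix $z$ of $x$ with $z>y$ has $p(z)<y$.

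3. **Ascents.** Let $\mathrm{Asc}(x)$ say that the last letter of $x$ exceeds the preceding one. This holds exactly when $x$ is a limit and $p(x[1])=p(x)$.

4. **Moving the last leaf up one level.** For a limit $x$ as above, put $U(x)=u\,b\,j$. This is the unique $y\sqsubseteq x[1]$ with $p(y)=p(x)$.

5. **The condition $H(x)=g$, for fixed $g$.** We have $H(x)\ge g$ exactly when the next $g$ prefixes of $x[1]$ after $U(x)$ exist and satisfy $\mathrm{Asc}$.

6. **Thinness.** Call a tree *thin* if no node of height at least $4$ has more than one child. Let $\mathrm{Thin}(x)$ say that $x$ is a limit and $T(x)$ is thin. For a limit $x$, this holds exactly when $H(z)\le3$ for all $z$ with $U(x)\sqsubset z\sqsubseteq x[1]$. Indeed, these $z$ end at the non-root nodes of the second copy of $T(x)$. We have $H(z)\ge4$ exactly when that node is a non-first child of a node of height at least $4$.

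**Lemma 9.** *Let $E$ be a definable relation such that $E(z,y)$ implies that $z$ is a limit and $p(z)\sqsubset y\sqsubseteq z[1]$. Then its reflexive transitive closure $E^*$ is definable.*

*Proof.* Suppose $E(z,y)$. Then $y<z$. Any $w$ with $y<w<z$ lies below some $z[n]$ with $n\ge1$, and $z[n]$ extends $y$. So $w$ properly extends $y$, and $p(w)\ge y$.

Put $K(x,y)=\{w:p(w)<y\le w\le x\}$. We claim that, for $x\ne y$, $E^*(x,y)$ holds exactly when $x\in K(x,y)$ and every member of $K(x,y)$ other than $y$ has an $E$-successor in $K(x,y)$.

If this condition holds, follow $E$-successors from $x$ inside $K(x,y)$. The sequence decreases, so it must reach $y$.

Conversely, let $x=z_0,\dots,z_n=y$ be an $E$-path. Since $p(z_i)\sqsubseteq p(z_{i+1})$, we have $p(z_i)\le p(y)<y$. Thus every $z_i$ is in $K(x,y)$. Any other $w\in[y,x]$ lies strictly between some $z_{i+1}$ and $z_i$, so $p(w)\ge z_{i+1}\ge y$. Hence $K(x,y)=\{z_0,\dots,z_n\}$, and the condition holds. ∎

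### Looking back $d$ positions

A thin tree of height $g\ge3$ has a *spine*: a path of nodes of heights $g,g-1,\dots,3$. The last spine node has child subtrees $\eta_1\ge\dots\ge\eta_i$ of height at most $2$, with $\eta_1$ of height $2$. Write $\Theta(g;\eta_1,\dots,\eta_i)$ for this tree.

Call $x$ a *code* if its root has a single child, whose subtree is $\Theta(h;\eta_1,\dots,\eta_r)$ with $h\ge4$. Being a code is definable. It says that the prefixes of lengths $2,3,4,5$ exist and satisfy $\mathrm{Asc}$, and that every prefix of length at least $2$ has $H\le3$.

Fix a code $x$, and call $d=h-3$ its *width*. Let $3\le e\le g$ and $1\le i\le r$. An ordinal $z$ has *type* $(g,e,i)$ if:

* the rightmost branch of $p(z)$ contains a node $v$ with subtree $\Theta(g;\eta_1,\dots,\eta_i)$;
* $v$ is a child of the root or has a left sibling;
* $z$ is obtained by adding a leaf as the last child of the spine node of height $e$ in that subtree.

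Such a $z$ satisfies $\mathrm{Thin}$. If $e<g$, then $U(z)$ has type $(g,e+1,i)$. If $e=g$, the last leaf of $U(z)$ is attached either to the root, or to a node of height at least $4$ with at least two other children. Hence
$$\mathrm{Thin}(U(z))\iff e<g.\tag{7}$$

The *positions* of $x$ are its prefixes with $H=3$. They are $z_1\sqsubset\dots\sqsubset z_{r-1}$, where $z_i$ ends at the root of $\eta_{i+1}$. The position $z_i$ has type $(h,3,i)$.

**Lemma 10.** *There is a definable relation $J$, independent of the code, with the following property. If $i\le d$, no $y$ satisfies $J(z_i,y)$. If $i>d$, exactly one $y$ does, and it has type $(3,3,i-d)$.*

*Proof.* Let $E(z,y)$ say that $\mathrm{Thin}(z)$ and $\mathrm{Thin}(U(z))$ hold, and that one of the following holds:

* $\mathrm{Thin}(U(U(z)))$, and $y=U(z)$;
* $\neg\mathrm{Thin}(U(U(z)))$, and $y$ is the longest string with $U(z)\sqsubset y\sqsubseteq z[1]$ and $H(y)=3$.

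This is a partial function satisfying the hypothesis of Lemma 9. By (7), it acts on an ordinal $z$ of type $(g,e,i)$ as follows.

If $e\le g-2$, the successor has type $(g,e+1,i)$. If $e=g$, there is no successor.

If $e=g-1$, then in $z[1]$ the node $v$ has two children, both copies of $\Theta(g-1;\eta_1,\dots,\eta_i)$. The prefixes beyond $U(z)$ with $H=3$ end at the roots of $\eta_2,\dots,\eta_i$ in the second copy. So a successor exists exactly when $i\ge2$. It has type $(g-1,3,i-1)$, since the second copy has a left sibling.

Starting from $z_i$, the path therefore passes through the types $(h-j,3,i-j)$ for as long as $h-j\ge3$ and $i-j\ge1$. Along this path, $e=g$ occurs only when $g=3$, and that stage is reached exactly when $i>d$. By (7) we may take
$$J(z,y)\ :\iff\ E^*(z,y)\wedge\neg\mathrm{Thin}(U(y)).\qquad∎$$

Fix an alphabet $\{1,\dots,M\}$. Say that $z$ has *colour* $a$ if $p(z),\dots,p^a(z)$ fail $\mathrm{Asc}$ and $p^{a+1}(z)$ satisfies it. Each colour is definable.

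Let $z$ have type $(g,e,i)$. The string $p(z)$ ends with the nodes of $\eta_1,\dots,\eta_i$, and the first of these nodes is an ascent. So the colour of $z$, if it has one, depends only on $\eta_1,\dots,\eta_i$. Call it $c_i$.

Taking $\eta_i=\omega\cdot(r+1-i)+a_i$ gives $c_i=a_i$. Thus every string over the alphabet occurs as $c_1\dots c_{r-1}$, with every width $d\ge1$.

Using the code $x$ as a parameter, we can now quantify over the positions and compare them. By Lemma 10 we can also express, at a position $i$, each of
$$c_i=a,\qquad i>d,\qquad i>d\ \wedge\ c_{i-d}=a.\tag{8}$$

### The lower bound

Take a deterministic Turing machine with a one-way infinite tape and unary inputs. Write a configuration as a row of symbols, with the state attached to the scanned cell. Using (8), we effectively construct a formula $\chi(x)$ stating the following.

1. $x$ is a code, and every position has a colour.
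2. The first and last positions are distinct and carry a separator $\#$. No position $i$ with $1<i\le d$ carries $\#$. For $i>d$, we have $c_i=\#$ if and only if $c_{i-d}=\#$. So the string is $\#C_0\#C_1\cdots\#C_n\#$, with all rows of length $d-1$.
3. $C_0$ is an initial configuration padded with blanks, $C_n$ is accepting, and every row contains exactly one head.
4. Each symbol $c_i$ in a row after the first follows from $c_{i-d-1},c_{i-d},c_{i-d+1}$ by the machine's local rule. These three symbols are available from (8) at positions $i-1,i,i+1$.
5. The last tape cell of the rows is part of the input, or is scanned in some row.

Every accepted input gives a code satisfying $\chi$, and every such code describes an accepting computation. By condition 5, the input determines the width. Each width accommodates only finitely many inputs.

So the machine accepts infinitely many inputs exactly when the codes satisfying $\chi$ have unbounded width. A set of ordinals is cofinal in $\varepsilon_0$ exactly when the heights of their trees are unbounded. The machine therefore accepts infinitely many inputs if and only if
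$$\forall y\,\exists x\,(y<x\wedge\chi(x)).$$
That property of machines is $\Pi^0_2$-complete, which proves the lower bound.

### The upper bound

It remains to decide the monadic theory with oracle $\mathbf 0''$. Split $\varepsilon_0$ into the segments $S_0=[0,\omega_0]$ and $S_{n+1}=(\omega_n,\omega_{n+1}]$.

Every $\alpha>\omega_n$ properly extends the string of $\omega_n$. So the fundamental sequence of a limit in $S_{n+1}$ lies in $S_{n+1}\cup\{\omega_n\}$. In each segment, mark the last element, and separately mark the limits whose sequence contains the last element of the preceding segment. Then $(\varepsilon_0,<,\mathrm{FS})$ is definable in the ordered sum of the marked segments.

Braud [Br] obtains the structure on $\omega^\alpha$ from the structure on $\alpha$ by the treegraph operation followed by one fixed monadic interpretation. Both operations transfer monadic decidability effectively. Hence the monadic theories of the structures $(\omega_n,<,\mathrm{FS})$ are decidable uniformly in $n$. The same holds for the marked segments, since each $\omega_n$ is effectively definable using $p$ and $\mathrm{Asc}$.

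By the composition theorem for ordered sums [Sh], a monadic sentence about the sum translates effectively into a monadic sentence about an infinite string. The $n$-th letter of that string is the monadic type of $S_n$ of a suitable fixed rank, so the string is computable.

By the theorems of Büchi and McNaughton [Mc], the translated sentence is equivalent to acceptance by a deterministic Muller automaton. Acceptance is a Boolean combination of statements that a given state occurs infinitely often in a computable run. Each of these is $\Pi^0_2$. The monadic theory is therefore computable in $\mathbf 0''$, and Theorem C follows. ∎
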